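# Optimal error laws for selective recoupling with drifting couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Embedded recoupling schemes are constructed for dipole-coupled spins whose couplings and Larmor frequencies are unknown and vary in time. On a lattice of bounded degree with parameters of smoothness $s$, $N$ pulses leave a mean error per spin of order $N^{-2s-1}$. This law is optimal, and the best deterministic sequences reach $N^{-2s}$. For static lattices it replaces the $N^{-5}$ law of Kern and Alber by an arbitrarily high power, without calibration. In large arbitrary networks a sign-definite three-spin term limits broadband and deterministic sequences to the exponent 4. Random rotations with frequencies from a progression-free set raise the exponent to 6 in the limit of smooth drift, and no protocol does better. All pulse numbers are independent of the number of spins.

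## I. Introduction

A quantum information processor with permanent interactions has to switch off all couplings except those needed for the current gate. Dynamical decoupling does this with single-spin pulses alone. Its usefulness depends on how fast the remaining error falls with the number $N$ of pulses, and on how much must be known about the interactions.

Yamaguchi *et al.* [1] recoupled a selected pair of dipolar spins with a time overhead independent of the register size. Their sequence has an infidelity of order $N^{-4}$. Kern and Alber [2] embedded it into a stochastic decoupling scheme [3,4] and obtained $N^{-5}$, with an almost linear decay of the fidelity in time. Their scheme assumes static couplings, and its pulse spacing is calibrated from the couplings between the pair and its neighbors.

Higher orders have since been reached in several settings. Concatenated [5] and nested Uhrig sequences [6] protect a memory to any order, the latter also for analytic time dependence. Random conjugation improves such sequences further [7]. Static Hamiltonians can be engineered to higher order [8], and Kim and Marvian [9] reach any order at a pulse cost exponential in the number of spins. It has long been observed that randomization helps against time-dependent interactions [4,10]. To our knowledge, however, the best possible error law for such interactions has not been determined.

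This paper determines it for selective recoupling. The table gives the optimal exponent $\gamma$ of the worst-case mean error per spin, $N^{-\gamma}$. The last two rows hold for integer $s\ge3$ and large registers, up to an arbitrarily small loss in the exponent.

| Register and control | Deterministic | Stochastic |
|---|---|---|
| Lattice of bounded degree | $2s$ | $2s+1$ |
| Arbitrary network, broadband pulses | $4$ | $4$ |
| Arbitrary network, addressable spins | $4$ | between $6-\frac{2}{2s-1}$ and $6$ |

Several ingredients are borrowed.

- The embedding into random Pauli operations is that of Refs. [2,3].
- Errors are balanced with stretched copies of a cycle, as in Ref. [11].
- Graph colorings, and cap sets for the complete removal of three-spin terms, appear in Ref. [12].
- The gain from random sampling and its lower bound go back to Bakhvalov's theory of quadrature [13]. Ref. [14] obtains such a gain for Schrödinger equations.
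- Sign-definite obstructions are known for splitting methods and in control theory [15].
- Progression-free sets [16] were used to isolate triples by Coppersmith and Winograd [17].

Section II states the results and constructs deterministic cycles. Section III analyzes their stochastic embedding on a lattice. Section IV treats arbitrary networks, and Sec. V proves the lower bounds.

## II. Selective recoupling of drifting spins

### A. Model and error laws

Consider $n\ge3$ spins with Pauli operators $\boldsymbol\sigma_a=(X_a,Y_a,Z_a)$. We put $\hbar=1$ and take the gate duration as the unit of time. The Hamiltonian is

$$H(t)=\sum_a\omega_a(t)Z_a+\sum_{a<b}J_{ab}(t)\,(2Z_aZ_b-X_aX_b-Y_aY_b).\tag{1}$$

For $s>0$ let $q=\lceil s\rceil-1$. The norm $\|f\|_s$ is the sum of $\sup|f^{(r)}|$ over $r\le q$ and of the Hölder constant of $f^{(q)}$ with exponent $s-q$. We call $H$ *admissible* if $\|\omega_a\|_s+\sum_b\|J_{ab}\|_s\le\Lambda$ for every $a$.

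Spins $k$ and $l$ are to be recoupled, and the others are called spectators. With $\Pi=Z_kZ_l$ and $J=2J_{kl}$, the target gate is

$$V=\exp\Big(-i\kappa\,\Pi\int_0^1J(t)\,dt\Big).\tag{2}$$

The fixed strength $\kappa\in(0,1)$ may be arbitrarily close to 1. For constant $J$, three such gates in rotated bases give the exchange gate of Ref. [2].

A *protocol* applies instantaneous products of single-spin unitaries at no more than $N$ instants. It may be random, but it does not depend on $H$. It is *broadband* if every pulse acts identically on all spectators.

Let $U$ be the resulting propagator and expand $V^\dagger U=\sum_Pw_PP$ in Pauli strings. The gate fidelity and the error per spin are

$$f=|w_{\mathbb 1}|^2,\qquad p=\frac1n\sum_P|w_P|^2\,\mathrm{wt}(P),\tag{3}$$

where $\mathrm{wt}(P)$ counts the spins on which $P$ acts. Thus $p\le1-f\le np$. A nontrivial Pauli matrix anticommutes with two of $X,Y,Z$. With the normalized Hilbert–Schmidt norm $\|\cdot\|_2$ this gives

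$$p=\frac1{8n}\sum_\sigma\|U^\dagger O_\sigma U-V^\dagger O_\sigma V\|_2^2,\qquad O_\sigma=V\sigma V^\dagger .\tag{4}$$

The sum runs over the $3n$ single-spin Pauli operators, and each $O_\sigma$ acts on at most two spins.

The figure of merit is $\bar p=\sup_H\mathbb E\,p$, taken over admissible $H$. Below, $N$ is sufficiently large. The constants $C,c>0$ may depend on $s,\Lambda,\kappa,\Delta,\eta$, but never on $n$, $N$ or $H$.

**Theorem 1 (lattices).** *Let $s>0$, and let the couplings vanish outside a given graph of maximal degree $\Delta$ that contains the edge $kl$. The smallest attainable $\bar p$ lies between $cN^{-2s-1}$ and $CN^{-2s-1}$. Among deterministic protocols it lies between $cN^{-2s}$ and $CN^{-2s}$.*

**Theorem 2 (arbitrary networks).** *Let all couplings be allowed, let $s\ge3$ be an integer, and let $\eta>0$.*

*(a) For every $n$, a random protocol attains $\bar p\le CN^{-6+2/(2s-1)+\eta}$, and a deterministic broadband protocol attains $\bar p\le CN^{-4}$.*

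*(b) If $n\ge144N+147$, every protocol has $\bar p\ge cN^{-6-\eta}$.*

*(c) The bound $\bar p\ge cN^{-4-\eta}$ holds for every broadband protocol if $n\ge5$, and for every deterministic protocol if $n$ is large enough in terms of $N$.*

The bounds (b) and (c) hold already for couplings that are affine functions of time.

### B. Cycles and their local errors

A *cycle* is a piecewise constant pattern of toggling frames $g(y)$, $0\le y\le1$. Run on $[t,t+h]$, it produces the propagator $U$ of $\tilde H(t+hy)=g(y)^\dagger H(t+hy)g(y)$. For polynomial $H$ we write the formal Magnus series as

$$i\log U=\kappa\,\Pi\int_t^{t+h}J\,du+\sum_{m\ge1}h^mE_m(t).\tag{5}$$

Apart from a multiple of $J^{(m-1)}\Pi$, the operator $E_m$ is a combination of nested commutators of operators $g^\dagger H^{(r)}(t)g$ whose weights $r+1$ add up to $m$. The cycle has *strength* $\kappa$ and *order* $K$ if $E_1,\dots,E_K$ vanish for all $H$ of the class considered.

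To obtain estimates uniform in $n$, we apply the cycle only to operators $O$ that act on at most three spins and have $\|O\|\le1$. Let $B_1,\dots,B_r$ be sums of one- and two-spin terms. Suppose the terms of $B_j$ that touch any given spin have total norm at most $\beta_j$. Each commutator enlarges a support by at most one spin, so

$$\|[B_r,\dots,[B_1,O]\dots]\|\le2^r(r+2)!\,\beta_1\cdots\beta_r.\tag{6}$$

The Dyson series of $U^\dagger OU$ therefore converges geometrically for $h\le h_0$, with $h_0$ independent of $n$.

Write $H=H^0+R$ on $[t,t+h]$, where $H^0$ is the Taylor polynomial of degree $q$ at $t$. In Eq. (6) the remainder $R$ counts with $\beta\le Ch^s$. Hence dropping $R$ from the second and higher Dyson terms costs $\mathcal O(h^{s+2})$. For $H^0$ the series is analytic and uniformly bounded on a fixed complex disk in $h$. Cauchy's estimate then gives, for a cycle of order $K$,

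$$U^\dagger OU=V_0^\dagger OV_0+i\Big[\int_t^{t+h}\tilde R\,du+h^{K+1}E_{K+1},\,O\Big]+\mathcal O(h^{s+2}+h^{K+2}).\tag{7}$$

Here $V_0$ is the target propagator on this interval. Both $V_0$ and $E_{K+1}$ are evaluated for $H^0$, and $\|[E_{K+1},O]\|\le C$. Enlarging the constants extends Eq. (7) to all $h\le1$.

Successive cycles $U_1,\dots,U_M$ will be compared with rotations $V_1,\dots,V_M$ generated by $\Pi$. Put $U_{<j}=U_{j-1}\cdots U_1$, $O_M=O$ and $O_{j-1}=V_j^\dagger O_jV_j$. The total propagator $U$ satisfies

$$U^\dagger OU-O_0=\sum_{j=1}^MU_{<j}^\dagger\big(U_j^\dagger O_jU_j-V_j^\dagger O_jV_j\big)U_{<j}.\tag{8}$$

If $O=O_\sigma$, every $O_j$ acts on at most two spins.

### C. Raising the order

Let $G$ be a finite group of frames that commute with $\Pi$, and let $G^+$ be generated by $G$ and $X_k$. Phases are ignored.

**Lemma.** *Suppose a cycle has strength $\kappa_0$ and order $m-1\ge1$, and let $0<\mu<1$. Then there is a cycle of strength $\mu\kappa_0$ and order at least $m-1$ whose error $E_m$ is a multiple of the $G^+$-average of the old $E_m$. The number of pulses grows by a factor depending only on $m$, $\mu$ and $|G|$.*

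*Proof.* Minimize $\int_0^1(|Q|-\mu Q)\,dy$ over monic polynomials $Q$ of degree $m$. A minimum exists because $|Q|-\mu Q\ge(1-\mu)|Q|$. Stationarity gives

$$\int_0^1(\operatorname{sgn}Q-\mu)\,y^r\,dy=0\qquad(0\le r<m).\tag{9}$$

In particular, both signs occur.

Cut the intervals of constant sign into pieces with lengths $y_j$ and signs $\zeta_j$, such that $\sum_j\zeta_jy_j^m=0$. This is possible because subdividing lowers the sum of $m$th powers of either sign continuously to any smaller positive value.

Fill each piece with $|G|$ equally long copies of the old cycle, one conjugated by each element of $G$. If $\zeta_j=-1$, conjugate the whole piece by $X_k$, which reverses $\Pi$.

The target terms of all copies commute. By Eq. (9) they add up to $\mu\kappa_0\Pi\int J\,du$ through weight $m$. Commutators that involve an error have weight greater than $m$, and so do the corrections from the shifted starting times. With $\bar E$ the $G$-average of the old $E_m$, the new error is therefore

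$$|G|^{1-m}\Big(\sum_{\zeta_j=1}y_j^m\,\bar E+\sum_{\zeta_j=-1}y_j^m\,X_k\bar EX_k\Big).\tag{10}$$

The two sums of powers are equal. For the groups used below $G$ has index two in $G^+$, so this is a multiple of the $G^+$-average. ∎

## III. Error analysis of the embedded gate on a lattice

This section proves the upper bounds of Theorem 1.

### A. The cycle

Put $K=\lceil s\rceil+1$. Color the graph so that distinct vertices at distance at most $K$ have different colors, and give $k$ and $l$ colors of their own. The number of colors needed depends only on $\Delta$ and $K$.

Let $G^+$ consist of all Pauli strings that are constant on each color class, and let $G$ be the subgroup commuting with $\Pi$. Running once through $G$ averages $H$ to $J\Pi$. This is a cycle of strength 1 and order 1.

For $m\le K$, every Pauli string in $E_m$ is nontrivial and is supported inside a connected set of at most $K+1$ vertices. These vertices have different colors, so the $G^+$-average of $E_m$ vanishes. We apply the lemma for $m=2,\dots,K$ with $\mu=\kappa^{1/(K-1)}$. The result is a cycle of strength $\kappa$ and order $K$ whose number of pulses is independent of $n$.

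All its frames are Pauli strings. The coefficient of $\Pi$ in $\tilde H$ is thus $\zeta(y)J(t+hy)$ with $\zeta(y)=\pm1$. The part of $E_1,\dots,E_K$ that is linear in $H$ must vanish by itself, which gives

$$\int_0^1(\zeta(y)-\kappa)\,y^r\,dy=0\qquad(0\le r\le q+1).\tag{11}$$

Run $M$ cycles on intervals $[t_{j-1},t_j]$ of lengths $h_j$ that partition $[0,1]$. Let $\theta_j=h_j\int_0^1\zeta(y)J(t_{j-1}+h_jy)\,dy$ and $V_j=e^{-i\theta_j\Pi}$. By Eq. (11), $V_j$ differs from $V_0$ exactly by the $\Pi$-component of $\int\tilde R\,du$. Since $K+1\ge s+2$, Eq. (7) becomes

$$U_j^\dagger OU_j-V_j^\dagger OV_j=i[A_j,O]+\mathcal O(h_j^{s+2}),\qquad\|[A_j,O]\|\le Ch_j^{s+1}.\tag{12}$$

The operator $A_j$ contains neither $\mathbb 1$ nor $\Pi$. The total error of the gate angle is

$$\Theta=\sum_j\theta_j-\kappa\int_0^1J\,dt=\sum_jb(t_{j-1},h_j),\qquad b(t,h)=h\int_0^1(\zeta(y)-\kappa)J(t+hy)\,dy.\tag{13}$$

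Equation (11) gives $|b(t,h)|\le Ch^{s+1}$.

For equal intervals, Eqs. (4), (8) and (12) yield $p\le CM^{-2s}$. Since we may take $M\ge cN$, this is the deterministic upper bound.

### B. Random pulses and random cycle boundaries

Now conjugate each cycle by an independent uniform Pauli string $P_j$ that commutes with $\Pi$. This leaves $\theta_j$ unchanged and replaces $A_j$ by $P_jA_jP_j$, which has mean zero.

For a fixed partition, $U_{<j}$ depends only on the earlier strings and $O_j$ on none of them. The terms $U_{<j}^\dagger\,i[P_jA_jP_j,O_j]\,U_{<j}$ in Eq. (8) are therefore martingale differences, and their mean squared norms add. For the remainders, the Cauchy–Schwarz inequality gives $(\sum_jh_j^{s+2})^2\le\sum_jh_j^{2s+2}$. Consequently

$$\mathbb E\,p\le C\,\mathbb E\Big(\sum_jh_j^{2s+2}+\Theta^2\Big).\tag{14}$$

If $J$ is constant, then $\Theta=0$ and equal intervals give $\mathbb E\,p\le CM^{-2s-1}$.

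A drifting $J$ could resonate with equally spaced cycles. To prevent this, choose the inner boundaries as $M-1$ independent uniform points of $[0,1]$. Then $\mathbb E\,h_j^r\le C_rM^{-r}$, which bounds the first term of Eq. (14) by $CM^{-2s-1}$. It remains to estimate $\Theta$.

*Variance.* The Efron–Stein inequality [18] states that $\operatorname{Var}\Theta\le\sum_j\mathbb E(\Theta-\Theta_j)^2$ whenever $\Theta_j$ does not depend on the $j$th independent variable. Let $\Theta_j$ be computed with the $j$th point deleted. Deleting a point merges two adjacent intervals of lengths $h,h'$ and changes $\Theta$ by at most $C(h+h')^{s+1}$. Hence $\operatorname{Var}\Theta\le CM^{-2s-1}$.

*Mean.* The first and last cycles contribute $\mathcal O(M^{-s-1})$. The inner cycles $[t,t+h]$ occur with density $(M-1)(M-2)(1-h)^{M-3}$, which does not depend on $t\in(0,1-h)$. Let $I$ be an antiderivative of $J$. It has smoothness $s+1$, so Eq. (11) gives

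$$\int_0^{1-h}b(t,h)\,dt=h\int_0^1(\zeta(y)-\kappa)\big[I(1-h+hy)-I(hy)\big]dy=\mathcal O(h^{s+2}).$$

Integrating over $h$ against the density yields $|\mathbb E\,\Theta|\le CM^{-s-1}$.

Thus $\bar p\le CM^{-2s-1}$, as claimed.

### C. Quantum computation with the embedded gate

If $\kappa\int J\,dt=\pi/4$, then $V$ is a Clifford gate, equal to the controlled-$Z$ gate up to single-spin rotations. Apply a uniform Pauli string $P$ before the gate and $VPV^\dagger$ after it, as in Refs. [3,19]. The averaged error is then a Pauli channel with no-error probability $\mathbb E f\ge1-n\bar p$.

Take a circuit of $T$ such gates, randomized independently and interleaved with perfect single-spin gates. Keeping only the no-error branch shows that every input state has mean fidelity at least

$$1-C\,n\,T\,N^{-2s-1}\qquad\text{for all }T.\tag{15}$$

The chain and the square lattice simulated in Ref. [2] are static and have bounded degree, so every $s$ is allowed there. The fitted law $T N^{-5}$ of that work is thus replaced by a rigorous bound $TN^{-\gamma}$ with arbitrary $\gamma$. No coupling other than $J_{kl}$ needs to be known.

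## IV. Correlated randomization in arbitrary networks

In an unknown network no coloring is available. This section proves Theorem 2(a) by first removing all third-order errors except one, and then averaging that one with correlated random rotations.

### A. A broadband cycle

Let $G^+$ be the product of the Pauli group of the pair and the 24 rotations of the cube, applied collectively to the spectators. Let $G$ be the subgroup commuting with $\Pi$, and put $H_g=g^\dagger Hg$. The $G$-average of $H$ is $J\Pi$, and $\sum_{g\in G^+}H_g=0$.

*Static third-order terms.* Treat the $H_g$ as time-independent symbols subject only to this last relation. Let $\mathcal L$ be the finite-dimensional real span of their double commutators. Let $\mathcal C\subset\mathcal L$ consist of those $S$ for which some sequence of forward evolutions, with durations proportional to $h$, has $i\log U=h^3S+\mathcal O(h^4)$. Concatenation and rescaling show that $\mathcal C$ is a convex cone.

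Nested group commutators produce each double commutator with either sign, but they contain backward factors $e^{i\tau H_g}$. Replace each such factor by $r$ repetitions of a time-symmetric product formula for $\exp(-i\tau\sum_{g'\ne g}H_{g'}/r)$. This leaves the first two orders unchanged and alters the third by $\mathcal O(r^{-2})$. Hence $\mathcal C$ is dense in $\mathcal L$. A dense convex subset of a finite-dimensional space is the whole space, so $\mathcal C=\mathcal L$.

Now run $r$ time-symmetric passes through $G$ in a total time $h$. The cubic error is $h^3S_0/r^2$ with a fixed $S_0\in\mathcal L$. Cancel it by appending a sequence for $-S_0$ rescaled by $r^{-2/3}$, and then append the mirror image of the whole. For large $r$ this is a time-symmetric cycle of strength $\kappa_0>\kappa$ that has order 3 for static $H$.

*Drift terms.* For time-dependent $H$ the time symmetry still gives $E_1=E_2=0$. The error $E_3$ contains only terms linear in $\ddot H$ and single commutators $[H_g,\dot H_{g'}]$.

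Apply the lemma with $m=3$ and $\mu=\kappa/\kappa_0$. The $G^+$-average removes the linear terms and everything that acts on $k$ or $l$. On up to three spectators the only nontrivial operators invariant under the cube are $\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b$ and

$$\chi_{abc}=\boldsymbol\sigma_a\cdot(\boldsymbol\sigma_b\times\boldsymbol\sigma_c).$$

Two dipolar terms have a one-spin commutator if they act on the same pair, and a three-spin commutator if they share one spin. A two-spin term can therefore come only from a Zeeman term and a dipolar term. Its coupling matrix is the product of an antisymmetric and a symmetric matrix, so it is traceless and has no isotropic part. We are left with

$$E_3(t)=\sum_{a<b<c}c_{abc}(t)\,\chi_{abc},\tag{16}$$

where the sum is over spectators. Each $c_{abc}$ is a fixed combination of products $J_e\dot J_{e'}$, with $e\ne e'$ edges of the triangle $abc$. The numbers $\gamma_{abc}=\sum_{e\ne e'}\|J_e\|_s\|J_{e'}\|_s$ satisfy $\sum_{b,c}\gamma_{abc}\le C$ for every $a$.

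Let $V_j$ now be the exact target propagator on the $j$th interval. Equation (7), used with smoothness 3 and $K=2$, gives

$$U_j^\dagger OU_j-V_j^\dagger OV_j=ih_j^3[E_3(t_{j-1}),O]+\mathcal O(h_j^4).\tag{17}$$

With equal intervals, Eq. (8) yields $\bar p\le CN^{-4}$ for this deterministic broadband protocol.

### B. Rotations from a progression-free set

Independent Pauli strings would reduce the contribution of Eq. (16) only to order $N^{-5}$. We use instead the rotations

$$\mathsf R(\vartheta)=\mathsf R_z(\vartheta)\,\mathsf R_x(3\vartheta).$$

The entries of this $3\times3$ matrix contain only the frequencies $\pm1,\dots,\pm4$. The constant term is absent because it is the product of the projectors onto the $z$ and $x$ axes.

We need a large set $B\subset[13L,14L)$ of integers such that

$$r_1x+r_2x'+r_3x''=0\quad\Longrightarrow\quad x=x'=x''\tag{18}$$

for $x,x',x''\in B$ and nonzero integers $|r_i|\le4$. Following Behrend [16], fix $d$ and put $b=\lfloor L^{1/d}/4\rfloor$. Consider the numbers with $d$ digits smaller than $b$ in base $4b$. Keep those whose digits have the most frequent sum of squares, and add $13L$ to each. Then $|B|\ge cL^{1-2/d}$.

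To verify Eq. (18), suppose first that $r_1+r_2+r_3\ne0$. The linear form then has modulus at least $13L-12L>0$. Otherwise the equation expresses one of the three numbers as a proper convex combination of the other two. No carries occur, so the same holds for their digit vectors. These lie on a sphere and must therefore coincide.

The protocol is as follows.

1. Put $\lambda=\lceil M^{1/(2s-1)}\rceil$ and $L=\lfloor M/(336\lambda)\rfloor$.
2. Give each spectator an independent uniform number $x_a\in B$.
3. Conjugate cycle $j$ by the product $\mathcal R_j$ of the rotations $\mathsf R(2\pi\lambda x_aj/M)$ of the spectators.
4. Use the boundaries $t_j=\varphi(j/M)$. Here $\varphi$ is a fixed smooth increasing bijection of $[0,1]$, all of whose derivatives vanish at both ends.

The last step is the usual periodizing substitution of numerical quadrature. It gives

$$h_j^3c_{abc}(t_{j-1})=M^{-3}F_{abc}(j/M)+\mathcal O(\gamma_{abc}M^{-4}),\qquad F_{abc}=\varphi'^{\,3}\,(c_{abc}\circ\varphi).$$

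The periodic extension of $F_{abc}$ has $s-1$ bounded weak derivatives. Its Fourier coefficients are thus at most $C\gamma_{abc}(1+|\nu|)^{1-s}$. Summing the aliased coefficients, we obtain for integers $|\nu|\le M/2$

$$\Big|\frac1M\sum_{j=1}^MF_{abc}(j/M)\,e^{2\pi i\nu j/M}\Big|\le C\gamma_{abc}(1+|\nu|)^{1-s}.\tag{19}$$

### C. Error estimate

Insert Eq. (17), with $E_3$ replaced by $\mathcal R_j^\dagger E_3\mathcal R_j$, into Eq. (8). If $O$ acts on the pair, the commutators vanish and the total error is $\mathcal O(M^{-3})$.

If $O=\sigma$ acts on a spectator, each commutator is a sum of three-spectator operators with bounded total norm. By Eqs. (8) and (17), conjugation with $U_{<j}$ changes such an operator by $\mathcal O(M^{-2})$. Omitting all these conjugations costs $\mathcal O(M^{-4})$. Therefore

$$U^\dagger\sigma U-\sigma=\frac{i}{M^2}\sum_{a<b<c}[A_{abc},\sigma]+\mathcal O(M^{-3}),\qquad A_{abc}=\frac1M\sum_jF_{abc}(j/M)\,\mathcal R_j^\dagger\chi_{abc}\mathcal R_j.\tag{20}$$

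The operator $A_{abc}$ is a bounded combination of sums of the form (19), with $\nu=\lambda(r_1x_a+r_2x_b+r_3x_c)$ and $|\nu|\le168\lambda L\le M/2$. By Eq. (18), the value $\nu=0$ has probability at most $|B|^{-2}$. Every other multiple of $\lambda$ has probability at most $|B|^{-1}$. Hence

$$\mathbb E\|A_{abc}\|_2^2\le C\gamma_{abc}^2\big(|B|^{-2}+|B|^{-1}\lambda^{2-2s}\big)\le C\gamma_{abc}^2\,M^{-2+2/(2s-1)+\eta},$$

provided $d$ is large in terms of $\eta$.

The commutators in Eq. (20) consist of Pauli strings with support exactly $\{a,b,c\}$. Different triples are therefore orthogonal, and only those containing the spin of $\sigma$ contribute. Summing the squares and using Eq. (4) gives $\bar p\le CM^{-6+2/(2s-1)+\eta}$. Since we may take $M\ge cN$, Theorem 2(a) follows.

## V. Limits of deterministic and stochastic recoupling

In this section the spectators are divided into blocks that are coupled neither to each other nor to the pair. Then $V^\dagger U$ is a tensor product, and $np$ is at least the sum of the block infidelities.

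For one block and one pulse sequence, let $U(H)$ be the propagator and $e(H)$ its infidelity with respect to the identity. The traceless part of $U(H)$ has norm $\sqrt{e(H)}$. The traceless part of the toggling-frame propagator $\tilde U=U(0)^\dagger U(H)$ consequently satisfies

$$\|\tilde U^\perp\|_2\le\sqrt{e(H)}+\sqrt{e(0)}.\tag{21}$$

### A. Finite smoothness

Take single spectators as blocks. Divide $[0,1]$ into $2N$ equal cells. At least $N$ of them contain no pulse in their interior, and we call these free. Fix a smooth bump $\psi\ge0$ supported in $(0,1)$ with integral 1, and put

$$\omega_a(t)=\delta\,(2N)^{-s}\sum_{j=0}^{2N-1}\xi_j\,\psi(2Nt-j),\qquad|\xi_j|\le1.$$

This is admissible for a small constant $\delta$. A free cell contributes the factor $e^{-i\xi_j\vartheta\,\mathbf n_j\cdot\boldsymbol\sigma}$ to $\tilde U$, where $\mathbf n_j$ is a unit vector and $\vartheta=\delta(2N)^{-s-1}$. Every partial product of the factors of $\tilde U$ lies within $2N\vartheta\le\delta$ of the identity.

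*Random protocols.* Choose independent uniform signs $\xi_j$. For a free cell, $\mathbb E_\xi[\xi_j\tilde U]$ differs from $-i\sin\vartheta\;\mathbf n_j\cdot\boldsymbol\sigma$ by at most $2\delta\vartheta$. The signs are orthonormal, so Bessel's inequality gives $\mathbb E_\xi\|\tilde U^\perp\|_2^2\ge N\vartheta^2/4$ for small $\delta$.

This holds for every pulse sequence and every spectator. Averaging over both and using Eq. (21) gives $\bar p\ge cN^{-2s-1}$.

*Deterministic protocols.* For each spectator there is an axis $\alpha$ with $\sum_{j\text{ free}}|n_j^\alpha|\ge N/3$. Choose $\xi_j=\operatorname{sgn}n_j^\alpha$ on the free cells and zero elsewhere. Then $\|\tilde U^\perp\|_2\ge N\vartheta/3-(2N\vartheta)^2\ge N\vartheta/4$ for small $\delta$. Hence $\bar p\ge cN^{-2s}$, which completes the proof of Theorem 1.

### B. A sign-definite three-spin term

Now take triples $a,b,c$ as blocks, with $J_{ab}=xf_1(t)$, $J_{bc}=yf_2(t)$ and no other terms. Let $\mathsf R_a(t)$ be the rotation matrix of the toggling frame of spin $a$, and put $\mathsf D=\operatorname{diag}(-1,-1,2)$. The toggled coupling matrices are $\mathsf M_1=\mathsf R_a^T\mathsf D\mathsf R_b$ and $\mathsf M_2=\mathsf R_b^T\mathsf D\mathsf R_c$.

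In the $xy$ term of the Dyson series of $\tilde U$, only the commutator of the two couplings acts on all three spins. Contracting two Levi-Civita symbols shows that the coefficient of $xy$ in $\operatorname{tr}(\chi_{abc}\tilde U)/8$ is

$$-i\iint\operatorname{sgn}(t-t')\,f_1(t)f_2(t')\,\langle\mathsf M_1(t),\mathsf M_2(t')\rangle\,dt\,dt',\qquad\langle\mathsf A,\mathsf B\rangle=\operatorname{tr}\mathsf A^T\mathsf B-\operatorname{tr}\mathsf A\,\operatorname{tr}\mathsf B .$$

The difference between the choices $(f_1,f_2)=(t,1)$ and $(1,t)$ has the kernel $|t-t'|$. For $f_1=1$, the coefficient of $x$ in $\tilde U$ determines $\int\mathsf M_1\,dt$. These three Taylor coefficients therefore control

$$Q_{abc}=\iint(1-|t-t'|)\,\langle\mathsf M_1(t),\mathsf M_2(t')\rangle\,dt\,dt'.\tag{22}$$

*Relation to the error.* For real $x,y$, each derivative of $\tilde U$ is bounded by a constant depending only on its order. Finite differences on the grid $\rho\{0,\dots,m\}^2$ thus recover the three coefficients up to $\mathcal O(\rho^{m-1})$, with weights $\mathcal O(\rho^{-2})$. Each value of $\tilde U^\perp$ on the grid obeys Eq. (21).

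Arrange the spectators into $\lfloor(n-2)/3\rfloor$ disjoint triples, and apply the same grid Hamiltonian to all of them. For small $\rho$ it is admissible. Averaging over the triples and over the protocol gives

$$\overline{Q^2}\le C_m\big(\rho^{-4}\,\bar p+\rho^{2m-2}\big).$$

The arrangement may be random and independent of the protocol. If the protocol is deterministic, the arrangement may also depend on it. Take $\rho=N^{-\eta/4}$ and $m$ large. Then

$$\bar p\ge cN^{-\eta}\,\overline{Q^2}\qquad\text{whenever }\overline{Q^2}\ge c'N^{-6}\text{ for a fixed }c'>0.\tag{23}$$

*Equal frames.* If the three spins have the same frames, then $\mathsf M_1=\mathsf M_2=\mathsf M$ is traceless, with squared Frobenius norm 6. Using $1-|t-t'|=\min(t,t')+1-\max(t,t')$ we find

$$Q_{abc}=\int_0^1\Big(\Big\|\int_0^r\mathsf M\,dt\Big\|_F^2+\Big\|\int_r^1\mathsf M\,dt\Big\|_F^2\Big)dr\ \ge\ Q_0:=\frac1{2(N+1)^2}.\tag{24}$$

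Indeed, on a pulse-free interval of length $\ell$ the first inner integral is affine in $r$, so it contributes at least $6\ell^3/12$. There are at most $N+1$ such intervals, and their lengths add up to 1.

Equations (23) and (24) prove Theorem 2(c) for broadband protocols.

For a deterministic protocol, collect the frames of spin $a$ into a vector $v_a\in[-1,1]^d$, with $d=9(N+1)$. Cover this cube by small cubes of side $cN^{-2}$. If $n$ is large enough, at least half of the triples can be formed within single small cubes. Since $Q_{abc}$ is Lipschitz in the frames in the maximum norm, these triples have $Q_{abc}\ge Q_0/2$. This proves the rest of (c).

*Arbitrary frames.* Fix a pulse sequence. Choose uniformly a spectator $b$ and two sets $S,S'$ of $8d$ further spectators, all disjoint. This is possible for $n\ge144N+147$.

Form the matrix with columns $v_a$, $a\in S\cup\{b\}$, and let $\mathsf P$ be the orthogonal projector onto its row space. Its trace is at most $d$, so by symmetry $\mathbb E\,\mathsf P_{bb}\le1/8$. With probability at least $3/4$ we therefore have $\mathsf P_{bb}\le1/2$. In that case

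$$v_b=\sum_{a\in S}\alpha_av_a,\qquad\alpha_a=\frac{\mathsf P_{ab}}{1-\mathsf P_{bb}},\qquad\sum_{a\in S}\alpha_a^2=\frac{\mathsf P_{bb}}{1-\mathsf P_{bb}}\le1 .$$

With probability at least $1/2$ such a representation exists both for $S$ and, with coefficients $\alpha'_c$, for $S'$.

For fixed $v_b$, the quantity $Q_{abc}$ is bilinear in $v_a$ and $v_c$. Equation (24) and the Cauchy–Schwarz inequality then give

$$Q_0\le\sum_{a\in S,\,c\in S'}\alpha_a\alpha'_c\,Q_{abc}\le\Big(\sum_{a\in S,\,c\in S'}Q_{abc}^2\Big)^{1/2}.$$

A uniformly random triple therefore satisfies $\mathbb E\,Q_{abc}^2\ge Q_0^2/(128d^2)\ge cN^{-6}$. Using a uniformly random arrangement into triples in Eq. (23) proves Theorem 2(b).

## VI. Conclusions

The exponent 5 of embedded selective recoupling can be exceeded without calibration, even when all couplings drift. On a lattice it becomes $2s+1$, and randomization is worth exactly one power of $N$ at every smoothness. In a large unknown network, smooth drift creates a chirality term that broadband pulses cannot remove. There randomization is worth two powers in the smooth limit, and correlated rotations attain this gain.

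The results are asymptotic and assume ideal instantaneous pulses. The lattice cycles are long and grow quickly with $s$ and $\Delta$. The random and tapered cycle boundaries also involve very short pulse intervals, although equal cycles suffice on a lattice if $J_{kl}$ is constant. The lower bounds rely on drift and say nothing about strictly static couplings. For networks of finite smoothness, the gap between the exponents $6-2/(2s-1)$ and $6$ remains open.
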